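\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,enumitem,hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{observation}[definition]{Observation}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{conjecture}[definition]{Conjecture}
\newtheorem{claim}{Claim}[definition]
\newenvironment{claimproof}{\begin{proof}[Proof of the claim]\renewcommand{\qedsymbol}{$\lrcorner$}}{\end{proof}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\tww}{tww}
\DeclareMathOperator{\stww}{stww}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\GL}{GL}
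\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Ball}{Ball}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}

\title{On the twin-width of vertex-transitive and arithmetic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Almost all cubic graphs of order $n$ have twin-width $n^{1/4+o(1)}$, but concrete graphs that come near this value are hard to find. The obvious candidates are the algebraic constructions that imitate random graphs in other respects, such as Cayley graphs of finite simple groups and Ramanujan graphs.

This paper shows that these candidates fail. We prove that all vertex-transitive graphs of bounded degree have twin-width at most $n^{o(1)}$. For the congruence quotients of a finitely generated linear group over a global field, we prove that the twin-width is even bounded. In particular, the Ramanujan graphs of Lubotzky, Phillips and Sarnak of any fixed degree have bounded twin-width, and so do the cycles with inverse chords.
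\end{abstract}

\section{Introduction}

Twin-width~\cite{tww1} measures how well a graph can be reduced to a single vertex by merging vertices with similar neighborhoods. First-order model checking is fixed-parameter tractable on graphs that come with a contraction sequence of bounded width~\cite{tww1}, and classes of bounded twin-width are small~\cite{tww2}. The latter fact implies that cubic graphs have unbounded twin-width. In fact, almost all cubic graphs of order $n$ have twin-width $n^{1/4+o(1)}$~\cite{HNST}.

These lower bounds are counting arguments. They do not say what a sparse graph of large twin-width looks like, a question raised in~\cite{tww7,HIRV}. For expansion and girth, the standard explicit substitutes for random regular graphs are Cayley graphs of finite simple groups, most prominently the Ramanujan graphs of Lubotzky, Phillips and Sarnak~\cite{LPS}. Among dense graphs, algebra also provides large twin-width, since the Paley graph of order $n$ has twin-width $(n-1)/2$~\cite{AHKO}.

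Heinrich, Ihringer, Ra{\ss}mann and Volk~\cite{HIRV} found evidence that the sparse case is different. They showed that the smallest graphs of bounded degree and given large twin-width are asymmetric, and that a $d$-regular graph with a solvable transitive group of automorphisms has twin-width at most $4d$. Their method contracts orbits along a composition series, so it does not apply to non-abelian simple groups. Other chains of subgroups do not close this gap: for a prime $p>11$, every proper subgroup of $\PSL_2(p)$ has index at least $p+1$, which is about the cube root of the group order.

\paragraph*{Our results}
We show that symmetry keeps the twin-width of sparse graphs small, whatever the group is.

First, we prove that for every fixed $d$, all vertex-transitive graphs $G$ of order $n$ and degree at most $d$ satisfy
\[
\tww(G)\leq n^{o(1)}.
\]
The same holds for graphs whose automorphism group has a bounded number of orbits (Theorem~\ref{thm:main}). Thus no Cayley graph of bounded degree, for any finite group and any choice of generators, comes close to a random regular graph. The proof uses the classification of finite simple groups to isolate the groups of Lie type of bounded rank as the only difficult case.

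Second, we settle this case by a method that uses no subgroups. We view the group as a set of matrices and partition it by means of the additive structure of the field. For a Cayley graph of degree at most $d$ of any subgroup of $\GL_k(q)$, this gives twin-width at most
\[
2^{O((\log q)^{1-\eta})},\qquad\text{where }\eta=\frac{1}{dk^2+3}
\]
and the implied constant depends only on $d$ and $k$ (Theorem~\ref{thm:linear}).

Third, we prove that the twin-width is \emph{bounded} if the generators are the reductions of a fixed finite set of matrices over a global field (Theorem~\ref{thm:arithmetic} and Corollary~\ref{cor:global}). This applies to Cayley graphs and also to Schreier graphs on vectors, projective points and subspaces. It covers the Ramanujan graphs of Lubotzky, Phillips and Sarnak and of Morgenstern, the congruence quotients of $\SL_k(\Z)$, the Margulis--Gabber--Galil expanders, and the cycles with inverse chords (Corollary~\ref{cor:families}). The reason is geometric: all these graphs can be drawn in a space of lattices of fixed dimension in such a way that their edges follow Lipschitz maps. The second and third results do not use the classification.

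\paragraph*{Related work}
Twin-width of groups was introduced in~\cite{tww2} and developed in~\cite{tww7}. The latter paper constructs a finitely generated group of infinite twin-width and defines the \emph{uniform} twin-width of a group, for which a single ordering of the group has to serve all generating sets at once. Kontogeorgiou and Miraftab~\cite{KM} proved that every group of order $n$ has uniform twin-width $O(n^{3/14})$. This is the closest general bound that we know of. They also showed that $\PSL_2(q)$ has uniform twin-width $\Omega(n^{1/12})$, so no subpolynomial bound can be obtained through this parameter. Our contraction sequences depend on the generators. The reduction to composition factors in Section~\ref{sec:chains} follows the approach of~\cite{tww7,HIRV,KM}.

Cubic expanders of twin-width at most $6$ were found in~\cite{tww2}. They are towers of $2$-lifts, and the tower supplies the contraction sequence. The Cayley graphs of $\PSL_2(p)$ come with no such tower of subgroups.

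Several of our tools come from other areas. Bohr sets and Ruzsa's covering argument are standard in additive combinatorics~\cite{TV}. Our way of choosing a Bohr set is related to the sets with small sums of transcendental dilates of Konyagin and {\L}aba~\cite{KL06}, and our use of random dilates is a form of universal hashing~\cite{CW}. Praeger, Pyber, Spiga and Szab\'o~\cite{PPSS} bounded vertex stabilizers in locally primitive graphs whose groups have composition factors of bounded rank. We need a variant without local primitivity, which we prove by a normality argument in the style of Thompson and Wielandt. Nested nets in doubling spaces are a standard device~\cite{HM}, and Vigolo~\cite{Vigolo} showed that suitable actions on such spaces yield graphs of bounded degree at each scale. The description of projective points by sublattices is classical in the theory of Hecke operators.

\paragraph*{Organization of the paper}
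Section~\ref{sec:prelim} fixes notation and states the results that we quote. Section~\ref{sec:transitive} treats linear groups and vertex-transitive graphs. Section~\ref{sec:arithmetic}, which can be read independently of Section~\ref{sec:transitive}, treats arithmetic graphs.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$. The symbol $\log$ denotes the binary logarithm.

\paragraph*{Graph basics}
Graphs are finite and simple. We write $|G|$ for the order and $\Delta(G)$ for the maximum degree of $G$. The open and closed neighborhoods of a vertex $v$ are $N_G(v)$ and $N_G[v]$, and $\Ball(v,r)$ is the set of vertices at distance at most $r$ from~$v$. For a partition $\cP$ of $V(G)$, the graph $G/\cP$ has vertex set $\cP$, and two distinct parts are adjacent if $G$ has an edge between them.

\paragraph*{Twin-width}
A \emph{partition sequence} of $G$ leads from the partition into singletons to the partition $\{V(G)\}$ by merging two parts at a time. Two parts are joined by a \emph{red edge} if $G$ has both an edge and a non-edge between them. The \emph{twin-width} $\tww(G)$ is the least $w$ such that, throughout some partition sequence, every part is incident to at most $w$ red edges. The \emph{sparse twin-width} $\stww(G)$ is the least $w$ such that $\Delta(G/\cP)\leq w$ for all partitions $\cP$ of some partition sequence. Clearly $\tww(G)\leq\stww(G)$, and we prove all bounds for $\stww$. This parameter does not increase when passing to subgraphs, and it equals its maximum over the connected components.

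If $\cP$ refines $\cQ$, we say that $G/\cP$ can be \emph{contracted to $G/\cQ$ with width $w$} if some sequence of merges leads from $\cP$ to $\cQ$ such that all quotient graphs along the way have maximum degree at most $w$. In every partition between $\cP$ and $\cQ$, the neighbors of a part lie in at most $\Delta(G/\cQ)+1$ parts of $\cQ$. This gives the following.

\begin{observation}\label{obs:merge}
If $\cP$ refines $\cQ$ and every part of $\cQ$ contains at most $b$ parts of $\cP$, then $G/\cP$ can be contracted to $G/\cQ$ with width $b(\Delta(G/\cQ)+1)$.
\end{observation}

\paragraph*{Groups}
Groups act on the left. For $\Gamma\leq\Aut(G)$, we write $\Gamma_v$ for the stabilizer of $v$ and $G/\Gamma$ for the quotient of $G$ by the partition into $\Gamma$-orbits. A \emph{section} of a group is a quotient of a subgroup. The \emph{solvable radical} of a finite group is its largest solvable normal subgroup, and the \emph{socle} is the product of its minimal normal subgroups. If the solvable radical is trivial, then the socle is a direct product of non-abelian simple groups and has trivial centralizer. By a theorem of Zassenhaus~\cite[Chapter~3]{Wehrfritz}, the derived length of a solvable subgroup of $\GL_k(F)$ is bounded by a function of $k$, for every field $F$.

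The next lemma is~\cite[Lemmas~3.4 and~3.5]{HIRV}, applied to the trigraph in which all edges of $G$ are red.

\begin{lemma}[\cite{HIRV}]\label{lem:cyclic}
For every $\Gamma\leq\Aut(G)$ we have $\Delta(G/\Gamma)\leq\Delta(G)$. If $\Gamma$ is cyclic, then $G$ can be contracted to $G/\Gamma$ with width $4\Delta(G)$.
\end{lemma}

Let $G$ be connected with $\Delta(G)\leq d$. The pointwise stabilizers in $\Gamma$ of the balls around $v$ form a normal series of $\Gamma_v$, and each factor of this series embeds into a direct power of the symmetric group $S_d$. This yields a well-known fact.

\begin{observation}\label{obs:stabilizer}
If $G$ is connected, $\Delta(G)\leq d$ and $\Gamma\leq\Aut(G)$, then the order of every composition factor of $\Gamma_v$ divides $d!$.
\end{observation}

\paragraph*{Finite simple groups}
By the classification, all but finitely many non-abelian finite simple groups are alternating or of Lie type. A simple group $T$ of Lie type has a \emph{rank} $r$, by which we mean the rank of the underlying algebraic group, and a \emph{field size} $q$, as in the usual notation $\PSL_{r+1}(q)$, $\mathrm{PSU}_{r+1}(q)$ or $\mathrm{Sz}(q)$. If $r>8$, then $T$ is classical. We use the following standard facts, see~\cite{Carter}, \cite[Sections~2.2 and~2.5]{GLS} and~\cite[Chapter~5]{KL90}. The first part of \ref{L1} comes from the adjoint representation.
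\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} The group $T$ embeds into $\GL_{4r^2}(F)$ for a field $F$ with $|F|\leq q^3$. If $T$ is classical, then it is a section of $\GL_{2r+1}(q^2)$.
\item\label{L2} The group $\Out(T)$ has order at most $18(r+1)\log q$, and it has a cyclic subgroup of index at most $6(r+1)$.
\item\label{L3} There is a positive integer $e\leq r+1$ such that $e|T|$ is divisible by $q(q-1)$ and, if $T$ is classical, also by $\prod_{1\leq i\leq r/2}(q^{2i}-1)$.
\end{enumerate}

\paragraph*{Cayley and Schreier graphs}
If $S$ is a set of maps from a finite set $V$ to itself, the \emph{Schreier graph} of $S$ on $V$ has the edges $\{x,sx\}$ for $x\in V$ and $s\in S$ with $sx\neq x$. The \emph{Cayley graph} of a group $\Gamma$ with respect to $S\subseteq\Gamma\setminus\{1\}$ has the edges $\{g,gs\}$ for $g\in\Gamma$ and $s\in S$. By inversion, it is isomorphic to the Schreier graph of $S$ acting on $\Gamma$ by left multiplication.

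\section{Twin-width of vertex-transitive graphs}\label{sec:transitive}

\subsection{Chains of subgroups}\label{sec:chains}

We begin by determining how far the contraction of orbits can take us. For a finite group $\Gamma$, let $\mu(\Gamma)$ be the least integer $m\geq4$ for which there is a chain $1=\Gamma_0\leq\Gamma_1\leq\dots\leq\Gamma_h=\Gamma$ such that, for every $i\in[h]$,
\[
|\Gamma_i:\Gamma_{i-1}|\leq m\quad\text{or}\quad \Gamma_{i-1}\text{ is normal in }\Gamma_i\text{ with cyclic quotient.}
\]
Such chains can be intersected with subgroups, mapped to quotients and concatenated along extensions. Hence $\mu$ does not increase when passing to sections, and for $\Gamma\neq1$ the value $\mu(\Gamma)$ is the maximum of $\mu(T)$ over the composition factors $T$ of $\Gamma$. Stabilizing points or basis vectors one at a time shows that $\mu(A_k)\leq k$ for $k\geq5$ and $\mu(\GL_k(F))\leq|F|^k$ for $k\geq 2$.

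\begin{lemma}\label{lem:chain}
If $\Delta(G)\leq d$ and $\Gamma\leq\Aut(G)$, then $G$ can be contracted to $G/\Gamma$ with width $(d+1)\mu(\Gamma)$.
\end{lemma}
\begin{proof}
Take a chain that witnesses $m=\mu(\Gamma)$. By Lemma~\ref{lem:cyclic}, all graphs $G/\Gamma_i$ have maximum degree at most $d$. If $|\Gamma_i:\Gamma_{i-1}|\leq m$, then every $\Gamma_i$-orbit is a union of at most $m$ orbits of $\Gamma_{i-1}$, and Observation~\ref{obs:merge} contracts $G/\Gamma_{i-1}$ to $G/\Gamma_i$ with width $m(d+1)$. Otherwise, the cyclic group $\Gamma_i/\Gamma_{i-1}$ acts on $G/\Gamma_{i-1}$ with quotient $G/\Gamma_i$, and Lemma~\ref{lem:cyclic} gives width $4d$.
\end{proof}

A vertex-transitive group may be much larger than the graph on which it acts, so we compare $\mu$ with only a part of the group order. Fix $d\geq 2$. For a positive integer $a$, let $w(a)$ be the largest divisor of $a$ that has no prime factor less than or equal to $d$, and set $w(\Gamma)=w(|\Gamma|)$. If $G$ is connected, $\Delta(G)\leq d$ and $\Gamma\leq\Aut(G)$ is vertex-transitive, then $w(\Gamma_v)=1$ by Observation~\ref{obs:stabilizer}. Therefore
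\begin{equation}\label{eq:weights}
\prod_T w(T)=w(\Gamma)\leq|G|,
\end{equation}
where $T$ ranges over the composition factors of $\Gamma$, counted with multiplicity.

\begin{lemma}\label{lem:simple}
For every $d\geq 2$ there is a constant $C\geq1$ such that all but finitely many non-abelian finite simple groups $T$ satisfy one of the following.
\begin{enumerate}[label=(\alph*)]
\item $\mu(T)\leq\log w(T)$.
\item $T$ is of Lie type with rank $r$ and field size $q$, and we have $\mu(T)\leq q^{Cr}$ and $w(T)\geq q^{r^2/C}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The largest power of a prime $\ell$ that divides $k!$ is at most $\ell^{k/(\ell-1)}\leq2^k$. Thus $w(A_k)\geq k!/2^{dk+1}\geq2^k$ for large $k$, and (a) holds for these groups.

Let $T$ be of Lie type in characteristic $p$. By \ref{L1}, we have $\mu(T)\leq q^{4r+2}$ if $T$ is classical, and $\mu(T)\leq q^{768}$ otherwise. It remains to bound $w(T)$ from below. By the lifting-the-exponent lemma, the largest power of a prime $\ell$ that divides $p^a-1$ is at most $ap^{\ell}$. Hence there is an $a_0$, depending only on $d$, such that
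\[
w(p^a-1)\geq\frac{p^a-1}{(ap^d)^d}\geq p^{a/2}\qquad\text{for all primes $p$ and all }a\geq a_0.
\]
If $r$ is sufficiently large in terms of $d$, then $T$ is classical, and \ref{L3} gives
\[
w(T)\geq\frac1{r+1}\prod_{a_0\leq i\leq r/2}q^i\geq q^{r^2/10}.
\]
Finitely many ranks remain, so we may assume that $q$ is large. If $p>d$, then $w(q)=q$. If $p\leq d$, then $q=p^a$ with $a\geq a_0$, and so $w(q-1)\geq q^{1/2}$. In both cases, \ref{L3} gives $w(T)\geq q^{1/2}/(r+1)\geq q^{1/3}$. Thus (b) holds for a suitable $C$.
\end{proof}

By \eqref{eq:weights}, a composition factor of type (a) costs width $O(\log|G|)$, and one of type (b) costs width $O(|G|^{C^2/r})$. The groups of Lie type of bounded rank are therefore the only obstacle to a subpolynomial bound.

\subsection{Linear groups}

The edges of a Cayley graph of a matrix group are computed by adding field elements and multiplying them by a bounded number of constants. We construct a map $f$ on the field that reveals $\gamma$ bits about its argument and respects these operations up to an error of only $\delta\gamma$ bits. It exists because a bounded number of commuting elements have only polynomially many products of each length.

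\begin{lemma}\label{lem:hash}
For all $m,k\geq1$ there is a constant $K$ with the following property. Let $0<\delta\leq1$, let $F$ be a finite field, and let $U\subseteq F$ with $|U|\leq m$. Then there are a real number $\gamma$ with $1\leq\gamma\leq K\delta^{-m-2}$, a set $B\subseteq F$ with $|B|=2^{-\gamma}|F|$, and a map $f\colon F\to F$ such that
\begin{enumerate}[label=(\roman*)]
\item\label{h1} $f$ takes at most $2^{2\gamma}$ values,
\item\label{h2} $f(x)=f(x')$ implies $x-x'\in B$, and
\item\label{h3} for all $u_1,\dots,u_k\in U$ and $y_1,\dots,y_k\in F$, the set
\[
\{f(u_1x_1+\dots+u_kx_k)\colon f(x_i)=y_i\text{ for all }i\in[k]\}
\]
has at most $2^{\delta\gamma}$ elements.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $p$ be the characteristic of $F$, and define $\psi\colon F\to\R/\Z$ by $\psi(x)=\Tr(x)/p$, where $\Tr$ is the trace to $\F_p$. Write $\|\cdot\|$ for the distance to $0$ in $\R/\Z$. For an integer $R\geq0$, let $U_R$ be the set of products of at most $R$ elements of $U$, with repetitions allowed and including the empty product $1$. Then $|U_R|\leq(R+1)^m$. Consider the Bohr sets
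\[
B_R=\{x\in F\colon\|\psi(\tau x)\|\leq2^{-R-3}\text{ for all }\tau\in U_R\},
\]
and put $\gamma_R=\log(|F|/|B_R|)$. The sets $B_R$ contain $0$, are closed under negation, decrease with $R$, and satisfy
\begin{equation}\label{eq:bohr}
B_{R+1}+B_{R+1}\subseteq B_R\qquad\text{and}\qquad uB_{R+1}\subseteq B_R\quad\text{for all }u\in U.
\end{equation}

\begin{claim}
For all $R\geq0$ we have $1\leq\gamma_R\leq(R+3)^{m+1}$.
\end{claim}
\begin{claimproof}
The number of $a\in\F_p$ with $\|a/p\|\leq1/8$ is $2\lfloor p/8\rfloor+1\leq p/2$. Since the trace takes all values equally often, $\gamma_R\geq\gamma_0\geq1$. For the upper bound, cut $\R/\Z$ into $2^{R+3}$ arcs of equal length, and classify each $x\in F$ by the arcs that contain the values $\psi(\tau x)$ for $\tau\in U_R$. There are at most $2^{(R+3)(R+1)^m}$ classes. The difference of two elements of the same class lies in $B_R$, so $B_R$ is at least as large as the largest class.
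\end{claimproof}

Let $\kappa=\lceil\log k\rceil$ and $h=\kappa+3$. Let $a\geq0$ be the least integer with $\gamma_{(a+1)h}\leq(1+\delta)\gamma_{ah}$, which exists because $\gamma_R\leq\log|F|$ for all $R$. By minimality and the claim,
\[
2^{\delta a}\leq(1+\delta)^a\leq\gamma_{ah}\leq(ah+3)^{m+1}.
\]
Hence $a=O(\delta^{-1}\log(2/\delta))$, with a constant depending only on $m$ and $k$. Set $R=ah+\kappa+1$, $B=B_R$ and $\gamma=\gamma_R$. Then $\gamma\leq(R+3)^{m+1}\leq K\delta^{-m-2}$ for a suitable $K$, and
\begin{equation}\label{eq:scale}
\gamma_{R+2}-\gamma_{R-\kappa-1}\leq\delta\gamma_{R-\kappa-1}\leq\delta\gamma.
\end{equation}

Choose a maximal set $Y\subseteq F$ such that the translates $y+B_{R+2}$ for $y\in Y$ are pairwise disjoint. For every $x\in F$, the set $x+B_{R+2}$ meets one of them. So we can choose $f(x)\in Y$ with $x-f(x)\in B_{R+1}$. We have $|Y|\leq2^{\gamma_{R+2}}\leq2^{2\gamma}$ by \eqref{eq:scale}, which is \ref{h1}, and \ref{h2} follows from \eqref{eq:bohr}.

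For \ref{h3}, let $y=\sum_iu_iy_i$, and let $x=\sum_iu_ix_i$ with $f(x_i)=y_i$ for all $i$. Each term $u_i(x_i-y_i)$ lies in $B_R$, so $x\in y+B_{R-\kappa}$. Consequently,
\[
f(x)+B_{R+2}\subseteq x+B_R\subseteq y+B_{R-\kappa-1}.
\]
The sets on the left are disjoint for distinct values of $f(x)$. Thus there are at most $|B_{R-\kappa-1}|/|B_{R+2}|$ such values, which is at most $2^{\delta\gamma}$ by \eqref{eq:scale}.
\end{proof}

About $(\log|F|)/\gamma$ random dilates of $f$ identify every field element, and their errors add up to about $\delta\log|F|$ bits. Forgetting these dilates one by one gives a contraction sequence. To deal with outer automorphisms later on, we allow the generators to vary over a slowly growing base graph $H$. The reader may first think of $H$ as a single vertex, with $j=\beta=1$ and $\rho=0$.

\begin{lemma}\label{lem:cover}
For all $d,j,k,\beta\geq1$ there is a constant $K$ with the following property. Let $0<\delta\leq1$ and $\rho\geq0$. Let $H$ be a graph in which every ball of radius $\rho$ has exactly $\beta$ vertices and every ball of radius $\rho+1$ has at most $(1+\delta)\beta$ vertices. Let $F_1,\dots,F_j$ be finite fields, $Q=\prod_i|F_i|$ and $\Gamma=\prod_i\GL_k(F_i)$. For each $c\in V(H)$, let $S_c\subseteq N_H[c]\times\Gamma$ be a set of size at most $d$.

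If $G$ is a graph with $V(G)\subseteq V(H)\times\Gamma$ in which every neighbor of a vertex $(c,g)$ has the form $(c',gs)$ with $(c',s)\in S_c$, then
\[
\stww(G)\leq|H|\cdot\bigl(|H|^jQ\bigr)^{3\delta k^2}\cdot2^{K\delta^{-\beta dk^2-2}}.
\]
\end{lemma}
\begin{proof}
Write $g^{(i)}$ for the $i$-th component of $g\in\Gamma$. For $i\in[j]$ and $z\in V(H)$, let $U_{i,z}\subseteq F_i$ consist of all entries of the matrices $s^{(i)}$ with $(c',s)\in S_c$ and $c\in\Ball(z,\rho)$. This set has at most $m=\beta dk^2$ elements. Applying Lemma~\ref{lem:hash} to it, we obtain $\gamma_{i,z}$, $B_{i,z}$ and $f_{i,z}$. Let $\gamma^*=O(\delta^{-m-2})$ be the upper bound on the numbers $\gamma_{i,z}$ given by that lemma. Set
\[
\lambda_i=\frac{\log(2j|H||F_i|)}{\beta}\qquad\text{and}\qquad e_{i,z}=\Bigl\lceil\frac{\lambda_i}{\gamma_{i,z}}\Bigr\rceil,
\]
so that $\lambda_i\leq e_{i,z}\gamma_{i,z}\leq\lambda_i+\gamma^*$. Let $I$ be the set of all triples $(i,z,l)$ with $i\in[j]$, $z\in V(H)$ and $l\in[e_{i,z}]$.

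\begin{claim}\label{cl:dilates}
There are elements $\xi_{i,z,l}\in F_i$ for $(i,z,l)\in I$ such that for all $i\in[j]$, $c\in V(H)$ and $x\in F_i\setminus\{0\}$, some $z\in\Ball(c,\rho)$ and $l\in[e_{i,z}]$ satisfy $\xi_{i,z,l}\,x\notin B_{i,z}$.
\end{claim}
\begin{claimproof}
Choose the elements independently and uniformly at random. For fixed $i$, $c$ and $x\neq0$, the products $\xi_{i,z,l}\,x$ are independent and uniform in $F_i$. So the condition fails with probability
\[
\prod_{z\in\Ball(c,\rho)}2^{-e_{i,z}\gamma_{i,z}}\leq2^{-\beta\lambda_i}=\frac1{2j|H||F_i|}.
\]
The sum of these probabilities over all $i$, $c$ and $x$ is at most $1/2$.
\end{claimproof}

For $a=(i,z,l)\in I$ and a vertex $(c,g)$ of $G$ with $z\in\Ball(c,\rho)$, let $\Phi_a(c,g)$ be the $k\times k$ matrix obtained by applying $f_{i,z}$ to every entry of $\xi_ag^{(i)}$. If $z\notin\Ball(c,\rho)$, put $\Phi_a(c,g)=\bot$. For $J\subseteq I$, let $\cP_J$ be the partition of $V(G)$ according to the value of the tuple $\bigl(c,(\Phi_a(c,g))_{a\in J}\bigr)$.

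The partition $\cP_I$ consists of singletons. Indeed, if $g\neq g'$, then some $g^{(i)}-g'^{(i)}$ has a nonzero entry $x$, and Claim~\ref{cl:dilates} together with Lemma~\ref{lem:hash}\ref{h2} gives an index $a$ with $\Phi_a(c,g)\neq\Phi_a(c,g')$. The partition $\cP_\emptyset$ has at most $|H|$ parts.

\begin{claim}
For every $J\subseteq I$, the graph $G/\cP_J$ has maximum degree at most
\[
D=d\cdot2^{3\delta\beta k^2\sum_i(\lambda_i+\gamma^*)}=d\cdot\bigl((2j|H|)^jQ\bigr)^{3\delta k^2}\cdot2^{3\delta\beta k^2j\gamma^*}.
\]
\end{claim}
\begin{claimproof}
Fix a part $P\in\cP_J$, let $c$ be the common first coordinate of its vertices, and fix $(c',s)\in S_c$. For $a=(i,z,l)\in J$, we count the values of $\Phi_a$ on the vertices $(c',gs)$ with $(c,g)\in P$.
\begin{itemize}
\item If $z\notin\Ball(c',\rho)$, the only value is $\bot$.
\item Let $z\in\Ball(c',\rho)\cap\Ball(c,\rho)$. Every entry of $\xi_ag^{(i)}s^{(i)}$ is a linear combination of $k$ entries of $\xi_ag^{(i)}$, with fixed coefficients from $U_{i,z}$. The images of these $k$ entries under $f_{i,z}$ are determined by $P$. By Lemma~\ref{lem:hash}\ref{h3}, there are at most $2^{\delta k^2\gamma_{i,z}}$ values.
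\item If $z\in\Ball(c',\rho)\setminus\Ball(c,\rho)$, there are at most $2^{2k^2\gamma_{i,z}}$ values by Lemma~\ref{lem:hash}\ref{h1}.
\end{itemize}
The second case applies to at most $\beta$ vertices $z$. The third applies to at most $\delta\beta$ vertices $z$, because $\Ball(c',\rho)\subseteq\Ball(c,\rho+1)$. Multiplying over all $a\in J$ and using $e_{i,z}\gamma_{i,z}\leq\lambda_i+\gamma^*$, we find that the vertices $(c',gs)$ meet at most $D/d$ parts of $\cP_J$. There are at most $d$ choices of $(c',s)$.
\end{claimproof}

Now remove the elements of $I$ one at a time. For $a\in J$, every part of $\cP_{J\setminus\{a\}}$ contains at most $2^{2k^2\gamma^*}$ parts of $\cP_J$. By Observation~\ref{obs:merge}, we can contract $G$ to $G/\cP_\emptyset$ with width $2^{2k^2\gamma^*}(D+1)$. Any further merges have width at most $|H|$. Since $\gamma^*=O(\delta^{-m-2})$ and $\delta\leq1$, the lemma follows.
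\end{proof}

\begin{theorem}\label{thm:linear}
For all $d,k\geq1$ there is a constant $K$ such that every Cayley graph $G$ of degree at most $d$ of a subgroup of $\GL_k(q)$ satisfies
\[
\stww(G)\leq2^{K(\log q)^{1-1/(dk^2+3)}}.
\]
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:cover} with a single vertex as $H$, with $j=\beta=1$ and $\rho=0$, and with $\delta=(\log q)^{-1/(dk^2+3)}$.
\end{proof}

\subsection{Vertex stabilizers}

To pass from Cayley graphs to vertex-transitive graphs, we show that a normal product of simple linear groups acts almost freely.

\begin{lemma}\label{lem:stabilizer}
For all $d,j,k\geq1$ there is a constant $b$ with the following property. Let $G$ be connected with $\Delta(G)\leq d$, and let $\Gamma\leq\Aut(G)$ be vertex-transitive. Let $L=T_1\times\dots\times T_j$ be a normal subgroup of $\Gamma$, where each $T_i$ is a non-abelian simple subgroup of $\GL_k(F_i)$ for some finite field $F_i$. Then $|L_v|\leq b$ for all $v\in V(G)$.
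\end{lemma}
\begin{proof}
Let $\kappa=jk^2$. For a subset $Y\subseteq L$, the centralizer $C_L(Y)$ is determined by the $j$ vector spaces of matrices that commute with the $i$-th components of all elements of $Y$, for $i\in[j]$. The sum of their dimensions lies between $1$ and $\kappa$. Hence:
\begin{equation}\label{eq:centralizers}
\text{if }Y_0\supseteq\dots\supseteq Y_\kappa\text{, then }C_L(Y_t)=C_L(Y_{t+1})\text{ for some }t<\kappa.
\end{equation}
By the theorem of Zassenhaus, all solvable subgroups of $L$ have derived length at most some $\sigma=\sigma(k)$.

Let $L_t(v)$ be the pointwise stabilizer of $\Ball(v,t)$ in $L$, and let $R_t(v)$ be its solvable radical. Since $L$ is normal in $\Gamma$, we have $gR_t(v)g^{-1}=R_t(gv)$ for all $g\in\Gamma$. Moreover,
\begin{equation}\label{eq:radicals}
R_{t+1}(v)\leq R_t(u)\qquad\text{for all }t\geq1\text{ and }u\in N_G[v].
\end{equation}
Indeed, $L_{t+1}(v)$ is normal in $L_v$, so $R_{t+1}(v)$ is a solvable normal subgroup of $L_v$, and $R_{t+1}(v)\leq L_t(u)\leq L_v$.

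We write $X^{(a)}$ for the $a$-th derived subgroup of a group $X$.

\begin{claim}
Let $t_0\geq1$ and $a\geq0$. If $R_{t_0}(v)^{(a+1)}=1$, then $R_{t_0+\kappa}(v)^{(a)}=1$.
\end{claim}
\begin{claimproof}
By transitivity, the hypothesis holds for all vertices. For $t\geq t_0$, the groups $X_t(v)=R_t(v)^{(a)}$ are abelian and decrease with $t$. By \eqref{eq:centralizers}, there is a $t$ with $t_0\leq t<t_0+\kappa$ and $C_L(X_t(v))=C_L(X_{t+1}(v))$. By transitivity, the same $t$ works for every $v$. If $u$ and $v$ are adjacent, then $X_{t+1}(v)\leq X_t(u)$ by \eqref{eq:radicals}, and so
\[
C_L(X_t(u))\leq C_L(X_{t+1}(v))=C_L(X_t(v)).
\]
By symmetry, equality holds. As $G$ is connected, the group $Z=C_L(X_t(v))$ does not depend on $v$, and so it is normal in $\Gamma$. Since $X_t(v)$ is abelian, it lies in the center of $Z$. This center is an abelian normal subgroup of $L$ and hence trivial. Thus $X_{t_0+\kappa}(v)\leq X_t(v)=1$.
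\end{claimproof}

Starting from $R_1(v)^{(\sigma)}=1$ and applying the claim $\sigma$ times, we see that $M=L_{1+\sigma\kappa}(v)$ has trivial solvable radical. So its socle is a direct product $M_1\times\dots\times M_e$ of non-abelian simple groups, and $M$ embeds into the automorphism group of this product. The subgroups $M_1\times\dots\times M_i$ for $0\leq i\leq e$ have pairwise distinct centralizers in $L$, so $e<\kappa$ by \eqref{eq:centralizers}. Each $M_i$ is a composition factor of $L_v$, so $|M_i|\leq d!$ by Observation~\ref{obs:stabilizer}. Hence $|M|$ is bounded in terms of $d$, $j$ and $k$. So is the index $|L_v:M|$, because $L_v/M$ acts faithfully on $\Ball(v,1+\sigma\kappa)$.
\end{proof}

\subsection{Graphs with few orbits}

The base graph to which we apply Lemma~\ref{lem:cover} will have polynomial growth for the following reason.

\begin{lemma}\label{lem:growth}
Let $H$ be a graph with $\Delta(H)\leq d$ on which an abelian group acts by automorphisms with at most $a$ orbits. Then every ball of radius $R$ in $H$ has at most $a(R+1)^{ad}$ vertices.
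\end{lemma}
\begin{proof}
Choose representatives $c_1,c_2,\dots$ of the orbits, where $c_1$ is the center of the ball. Write each neighbor of each representative in the form $\alpha c_i$, and let $U$ be the set of the at most $ad$ group elements $\alpha$ used for this. By induction on $R$, every vertex of the ball has the form $\alpha_1\cdots\alpha_tc_i$ with $t\leq R$ and $\alpha_1,\dots,\alpha_t\in U$. As the group is abelian, there are at most $(R+1)^{ad}$ products $\alpha_1\cdots\alpha_t$.
\end{proof}

\begin{theorem}\label{thm:main}
For all $d,t\geq1$ and $\varepsilon>0$ there is a constant $K$ such that every graph $G$ of maximum degree at most $d$ whose automorphism group has at most $t$ orbits on $V(G)$ satisfies
\[
\tww(G)\leq\stww(G)\leq K|G|^{\varepsilon}.
\]
\end{theorem}
\begin{proof}
The hypothesis passes to connected components, so we may assume that $G$ is connected. Next, we reduce to $t=1$. Let $O$ be an orbit. Since paths in $G/\Aut(G)$ lift to $G$, we can map every vertex to a vertex of $O$ at distance less than $t$. The fibers of this map form a partition $\cP$ into parts of bounded size. The graph $G/\cP$ is isomorphic to a subgraph of the graph on $O$ in which two vertices are adjacent if their distance in $G$ is less than $2t$. The latter graph is connected, vertex-transitive and of bounded degree. By Observation~\ref{obs:merge}, it suffices to prove the theorem for such graphs.

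So let $G$ be connected and vertex-transitive, let $\Gamma=\Aut(G)$ and $n=|G|$, and assume that $d\geq2$. In the rest of the proof, \emph{bounded} means bounded in terms of $d$ and $\varepsilon$. We may assume that $n$ is sufficiently large in terms of $d$ and $\varepsilon$. Let $C$ be the constant of Lemma~\ref{lem:simple}, and call a simple group $T$ \emph{large} if $\mu(T)>n^\varepsilon$.

\begin{claim}\label{cl:large}
The group $\Gamma$ has at most $C^2/\varepsilon$ large composition factors. They are of Lie type and have rank at most $C^2/\varepsilon$, and the product of their field sizes is at most $n^C$.
\end{claim}
\begin{claimproof}
Let $T$ be a large composition factor. Since $n$ is large, $T$ is neither cyclic nor one of the exceptions in Lemma~\ref{lem:simple}. Since $w(T)\leq n$ by \eqref{eq:weights}, it does not satisfy (a). So $T$ is of Lie type, with
\[
n^\varepsilon<q^{Cr}\leq w(T)^{C^2/r}\leq n^{C^2/r}.
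\]
This gives $r\leq C^2/\varepsilon$, $w(T)>n^{\varepsilon/C^2}$ and $q\leq w(T)^C$. Now apply \eqref{eq:weights} again.
\end{claimproof}

Let $\Theta$ be the product of all normal subgroups of $\Gamma$ that have no large composition factor. Then $\Theta$ itself has no large composition factor, so $\mu(\Theta)\leq n^\varepsilon$. By Lemma~\ref{lem:chain}, we can contract $G$ to $G'=G/\Theta$ with width $(d+1)n^\varepsilon$. It remains to show that $\stww(G')\leq n^\varepsilon$. This is clear if $\Theta=\Gamma$, so assume that $\Gamma'=\Gamma/\Theta$ is non-trivial.

By the choice of $\Theta$, every minimal normal subgroup of $\Gamma'$ is a direct product of large simple groups. Hence $\Gamma'$ has trivial solvable radical, and its socle is a product $L=T_1\times\dots\times T_j$ of large composition factors of $\Gamma$. By Claim~\ref{cl:large} and \ref{L1}, the number $j$ is bounded, and there are a bounded $k$ and embeddings $T_i\leq\GL_k(F_i)$ with
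\[
Q=\prod_{i=1}^j|F_i|\leq n^{3C}.
\]

The graph $G'$ is connected and has maximum degree at most $d$, and $\Gamma'$ acts transitively on its vertices. This action is faithful. Indeed, a vertex stabilizer is a quotient of some $\Gamma_v$, so its order has no prime factor greater than $d$, whereas every non-trivial normal subgroup of $\Gamma'$ contains some $T_i$, and $w(T_i)>1$. By Lemma~\ref{lem:stabilizer}, the vertex stabilizers in $L$ have order at most some bounded $b$.

Let $H=G'/L$ and $\delta=\min\{1,\varepsilon/(18Ck^2)\}$. Then $Q^{3\delta k^2}\leq n^{\varepsilon/2}$.

\begin{claim}
We have $|H|\leq(\log n)^{O(1)}$ with a bounded exponent. Moreover, there are a radius $\rho$ and a bounded $\beta$ such that all balls of radius $\rho$ in $H$ have exactly $\beta$ vertices and all balls of radius $\rho+1$ have at most $(1+\delta)\beta$ vertices.
\end{claim}
\begin{claimproof}
Since $L$ has trivial centralizer in $\Gamma'$, the group $\Gamma'/L$ embeds into $\Out(L)$. So it has a subgroup of index at most $j!$ that embeds into $\prod_i\Out(T_i)$. By \ref{L2} and Claim~\ref{cl:large}, the group $\Gamma'/L$ has order $(\log n)^{O(1)}$, and it has an abelian subgroup of bounded index $a$.

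The group $\Gamma'/L$ acts transitively on $V(H)$. This proves the bound on $|H|$, and it shows that all balls of radius $R$ have the same size $\beta_R$. The abelian subgroup has at most $a$ orbits, so $\beta_R\leq a(R+1)^{ad}$ by Lemma~\ref{lem:growth}. For some bounded $R$, this is less than $(1+\delta)^R$. As $\beta_0=1$, some $\rho<R$ satisfies $\beta_{\rho+1}\leq(1+\delta)\beta_\rho$. Take $\beta=\beta_\rho$.
\end{claimproof}

Finally, we put $G'$ into the form required by Lemma~\ref{lem:cover}. In each $L$-orbit $c\in V(H)$ choose a vertex $v_c$, and for each $x\in c$ choose $g_x\in L$ with $x=g_xv_c$. We identify $x$ with the pair $(c,g_x)$. Let
\[
S_c=\{(c',s)\in V(H)\times L\colon sv_{c'}\in N_{G'}(v_c)\}.
\]
Then $S_c\subseteq N_H[c]\times L$ and $|S_c|\leq db$. If $y\in c'$ is a neighbor of $x\in c$, then $g_x^{-1}g_yv_{c'}$ is a neighbor of $v_c$. So $g_y=g_xs$ with $(c',s)\in S_c$. Lemma~\ref{lem:cover}, with $db$ in place of $d$, now gives
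\[
\stww(G')\leq(\log n)^{O(1)}\cdot n^{\varepsilon/2}\leq n^\varepsilon.\qedhere
\]
\end{proof}

\section{Arithmetic graphs}\label{sec:arithmetic}

Theorem~\ref{thm:linear} allows the generators to change arbitrarily with the field. In the classical constructions of expanders, they are the reductions of fixed matrices. We now show that the twin-width is bounded in this situation.

\subsection{Doubling metric spaces}

All balls in metric spaces are closed. A metric space is \emph{$\kappa$-doubling} if every ball of radius $r>0$ can be covered by $\kappa$ balls of radius $r/2$.

\begin{lemma}\label{lem:doubling}
Let $G$ be a graph whose vertices are distinct points of a $\kappa$-doubling metric space. Suppose that for every ball $B$ of radius $r>0$, the set of vertices that have a neighbor in $B$ can be covered by $D$ balls of radius $r$. Then $\stww(G)\leq\kappa^2(D\kappa^3+1)$.
\end{lemma}
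\begin{proof}
Choose $i_0\in\Z$ such that any two vertices are at distance more than $2^{i_0}$ in the metric space, and let $Y_{i_0}=V(G)$. Given $Y_i$, let $Y_{i+1}$ be a maximal subset of $Y_i$ whose points have pairwise distances more than $2^{i+1}$. Assign to each point of $Y_i$ a parent in $Y_{i+1}$ at distance at most $2^{i+1}$. Then every vertex has an ancestor in $Y_i$, at distance less than $2^{i+1}$. Let $\cP_i$ be the partition of $V(G)$ according to this ancestor. Each $\cP_i$ refines $\cP_{i+1}$, the partition $\cP_{i_0}$ consists of singletons, and $\cP_i$ has a single part for large $i$.

A ball of radius $2^{i-1}$ contains at most one point of $Y_i$. So balls of radius $2^{i+1}$ and $2^{i+2}$ contain at most $\kappa^2$ and $\kappa^3$ points of $Y_i$, respectively. In particular, every part of $\cP_{i+1}$ contains at most $\kappa^2$ parts of $\cP_i$.

A part of $\cP_i$ lies in a ball of radius $2^{i+1}$, so its neighbors in $G$ lie in $D$ balls of this radius. The ancestors in $Y_i$ of the vertices in one such ball lie in a ball of radius $2^{i+2}$. Thus $\Delta(G/\cP_i)\leq D\kappa^3$, and Observation~\ref{obs:merge} completes the proof.
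\end{proof}

\subsection{The space of lattices}

We treat number fields and function fields together. Let $(A,F)$ be either $(\Z,\R)$ or $(\F_p[X],\F_p((X^{-1})))$ for a prime $p$. In the second case, the absolute value on $F$ is given by $|a|=p^{\deg a}$. In both cases, $|a|\geq1$ for all nonzero $a\in A$. We use the maximum norm on $F^k$ and the corresponding operator norm on matrices.

A \emph{lattice} is a set of the form $gA^k$ with $g\in\GL_k(F)$. We need one fact from reduction theory: there is a constant $c\geq1$, depending only on $A$ and $k$, such that every lattice has an $A$-basis $b_1,\dots,b_k$ with
\begin{equation}\label{eq:hermite}
\|b_1\|\cdots\|b_k\|\leq c\,|\det(b_1,\dots,b_k)|.
\end{equation}
For $A=\Z$ this is due to Hermite, see~\cite{Cassels}. For $A=\F_p[X]$ see~\cite{Mahler,Lenstra}.

For $g\in\GL_k(F)$, set
\[
\ell(g)=\ln\bigl(1+\max\{\|g-I\|,\|g^{-1}-I\|\}\bigr).
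\]
Then $\ell(g^{-1})=\ell(g)$ and $\|g\|\leq e^{\ell(g)}$. The identity $gh-I=(g-I)(h-I)+(g-I)+(h-I)$ shows that $\ell(gh)\leq\ell(g)+\ell(h)$. For lattices $\Lambda$ and $\Lambda'$, define
\[
\dist(\Lambda,\Lambda')=\min\{\ell(g)\colon g\Lambda=\Lambda'\}.
\]
The minimum exists because the sets $\{g\colon\ell(g)\leq r\}$ are compact and the set $\{g\colon g\Lambda=\Lambda'\}$ is closed. Hence $\dist$ is a metric on the set of all lattices in $F^k$.

\begin{lemma}\label{lem:lattices}
The space of lattices in $F^k$ is $\kappa$-doubling for some $\kappa$ that depends only on $A$ and $k$.
\end{lemma}
\begin{proof}
For every lattice $\Lambda$, fix a basis satisfying \eqref{eq:hermite} with $\|b_1\|\leq\dots\leq\|b_k\|$, and put $\lambda(\Lambda)=(\ln\|b_1\|,\dots,\ln\|b_k\|)\in\R^k$. Let $c_1=k!\,c$ and $c_2=\ln(3c_1^2)$. By Cramer's rule and \eqref{eq:hermite}, all $x_1,\dots,x_k\in F$ satisfy
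\begin{equation}\label{eq:orthogonal}
c_1^{-1}\max_i|x_i|\|b_i\|\leq\Bigl\|\sum_ix_ib_i\Bigr\|\leq c_1\max_i|x_i|\|b_i\|.
\end{equation}

\begin{claim}
The numbers $\dist(\Lambda,\Lambda')$ and $E=\|\lambda(\Lambda)-\lambda(\Lambda')\|_\infty$ differ by at most $c_2$.
\end{claim}
\begin{claimproof}
Let $b_1,\dots,b_k$ and $b'_1,\dots,b'_k$ be the fixed bases of $\Lambda$ and $\Lambda'$. By \eqref{eq:orthogonal}, the linear map $g$ with $gb_i=b'_i$ satisfies $\|g^{\pm1}\|\leq c_1^2e^E$. Thus $\dist(\Lambda,\Lambda')\leq\ln(2+c_1^2e^E)\leq E+c_2$.

Conversely, let $g\Lambda=\Lambda'$ and $i\in[k]$. The vectors $gb_1,\dots,gb_i$ are linearly independent, so one of them has a nonzero coefficient at some $b'_l$ with $l\geq i$. This coefficient lies in $A$, so \eqref{eq:orthogonal} gives $c_1^{-1}\|b'_i\|\leq e^{\ell(g)}\|b_i\|$. By symmetry, $E\leq\dist(\Lambda,\Lambda')+\ln c_1$.
\end{claimproof}

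Consider a ball of radius $r$ around $\Lambda$, and let $r_0=4c_2$. If $r\geq r_0$, then $\lambda$ maps the ball into a cube of side length $3r$. Cut this cube into $12^k$ cubes of side length $r/4$. By the claim, two lattices that are mapped into the same small cube have distance at most $r/4+c_2\leq r/2$.

If $r\leq r_0$, then all $g$ with $\ell(g)\leq r$ satisfy $\|g-I\|\leq e^r-1\leq re^{r_0}$. The matrices form a finite-dimensional normed space over $F$, so these $g$ can be split into sets of diameter at most $re^{-r_0}/2$, whose number depends only on $A$ and $k$. For $g$ and $h$ in the same set, $\|hg^{-1}-I\|\leq\|h-g\|\|g^{-1}\|\leq r/2$, and likewise $\|gh^{-1}-I\|\leq r/2$. Hence $\dist(g\Lambda,h\Lambda)\leq\ell(hg^{-1})\leq r/2$.

In both cases, the ball is a union of a bounded number of sets of diameter at most $r/2$.
\end{proof}

\begin{theorem}\label{thm:arithmetic}
Let $A$ be $\Z$ or $\F_p[X]$, and let $S$ be a finite set of $k\times k$ matrices over $A$ with nonzero determinants. There is a constant $K$ such that for every nonzero $N\in A$, the Schreier graph $G$ of $S$ on the set of all submodules of $(A/NA)^k$ satisfies $\stww(G)\leq K$.
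\end{theorem}
\begin{proof}
We identify each submodule with its preimage in $A^k$, which is a lattice containing $NA^k$. Then $s\in S$ maps the vertex $\Lambda$ to $\Lambda'=s\Lambda+NA^k$. Let $m=\prod_{s\in S}\det s$. Since $ms^{-1}$ has entries in $A$, we have $mNA^k\subseteq sNA^k\subseteq s\Lambda$, and therefore
\[
m\Lambda'\subseteq s\Lambda\subseteq\Lambda'.
\]
Let $\Sigma=\{m^{-1}s,\,s^{-1}\colon s\in S\}$. By these inclusions, every neighbor of a vertex $\Lambda$ lies between $m\sigma\Lambda$ and $\sigma\Lambda$ for some $\sigma\in\Sigma$. Let $\nu$ be the number of submodules of $(A/mA)^k$, and let $\theta\geq1$ be an upper bound on $\|\sigma\|\|\sigma^{-1}\|$ for $\sigma\in\Sigma$. Neither number depends on $N$.

Consider a ball of radius $r$ around an arbitrary lattice $\Lambda_0$, and a vertex $\Lambda=g\Lambda_0$ with $\ell(g)\leq r$. Let $\Lambda'$ be a neighbor of $\Lambda$, say $m\sigma\Lambda\subseteq\Lambda'\subseteq\sigma\Lambda$. The matrix $h=\sigma g\sigma^{-1}$ maps $\sigma\Lambda_0$ to $\sigma\Lambda$, so
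\[
m\sigma\Lambda_0\subseteq h^{-1}\Lambda'\subseteq\sigma\Lambda_0.
\]
For given $\Lambda_0$, this leaves at most $|\Sigma|\nu$ possibilities for the lattice $h^{-1}\Lambda'$. Moreover, $\|h^{\pm1}-I\|\leq\theta\|g^{\pm1}-I\|$, and $\ln(1+\theta x)\leq\theta\ln(1+x)$ for $x\geq0$. Thus $\dist(h^{-1}\Lambda',\Lambda')\leq\ell(h)\leq\theta r$.

So the vertices with a neighbor in the ball are covered by $|\Sigma|\nu$ balls of radius $\theta r$. By Lemma~\ref{lem:lattices}, they are covered by $|\Sigma|\nu\kappa^{\lceil\log\theta\rceil}$ balls of radius $r$. The theorem now follows from Lemma~\ref{lem:doubling}.
\end{proof}

\subsection{Families of expanders}

Every global field $\mathbb{K}$ is a finite separable extension of the fraction field of one of our rings $A$. The integral closure $\mathcal{O}$ of $A$ in $\mathbb{K}$ is then a free $A$-module of finite rank.

\begin{corollary}\label{cor:global}
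Let $S\subseteq\GL_k(\mathbb{K})$ be finite, and let $m\in A\setminus\{0\}$ be such that $ms$ and $ms^{-1}$ have entries in $\mathcal{O}$ for all $s\in S$. As $\mathfrak a$ ranges over the nonzero proper ideals of $\mathcal{O}$ that are coprime to $m$, and with $R=\mathcal{O}/\mathfrak a$, the following graphs have bounded twin-width:
\begin{enumerate}
\item the Schreier graphs of $S$ on the $R$-submodules of $R^k$,
\item the Schreier graphs of $S$ on $R^k$,
\item the Cayley graphs, with respect to $S$, of the subgroups that $S$ generates in $\GL_k(R)$ and in $\PGL_k(R)=\GL_k(R)/R^\times$.
\end{enumerate}
\end{corollary}
\begin{proof}
We bound the sparse twin-width. Let $e$ be the rank of $\mathcal{O}$ over $A$. After choosing a basis, the matrices $ms$ become fixed $ke\times ke$ matrices over $A$ with nonzero determinants. Let $N$ generate $\mathfrak a\cap A$. As $m$ is a unit of the finite ring $R$, some positive power of $m$ is congruent to $1$ modulo $\mathfrak a$, and hence modulo $N$. So every $s\in S$ acts invertibly on $(\mathcal{O}/N\mathcal{O})^k\cong(A/NA)^{ke}$, and $s$ and $ms$ act in the same way on its $\mathcal{O}$-submodules. Taking preimages under $(\mathcal{O}/N\mathcal{O})^k\to R^k$ embeds the graphs of the first item into the graphs of Theorem~\ref{thm:arithmetic}.

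For the second item, map $x\in R^k$ to the submodule of $R^{k+1}$ generated by $(x,1)$. This map is injective, so we can apply the first item to the block diagonal matrices $\operatorname{diag}(s,1)$.

For the third item, note that left multiplication by $s$ is a linear map on the space of $k\times k$ matrices. So the case of $\GL_k(R)$ follows from the second item in dimension $k^2$. Two invertible matrices generate the same submodule of this space exactly if they agree in $\PGL_k(R)$. So the case of $\PGL_k(R)$ follows from the first item.
\end{proof}

\begin{corollary}\label{cor:families}
Each of the following families has bounded twin-width:
\begin{enumerate}
\item the Ramanujan graphs $X^{p,q}$ of Lubotzky, Phillips and Sarnak~\cite{LPS}, for any fixed $p$,
\item the Ramanujan graphs of Morgenstern~\cite{Morgenstern} of any fixed degree,
\item the Cayley graphs of the groups generated modulo $N$ by a fixed finite subset of $\SL_k(\Z)$, such as the expanders of Bourgain and Gamburd~\cite{BG},
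\item the Margulis--Gabber--Galil expanders~\cite{Margulis,GG},
\item the cycles with inverse chords, that is, the graphs on $\F_p$ in which $x$ is adjacent to $x\pm1$ and, if $x\notin\{0,\pm1\}$, to $x^{-1}$, see~\cite{HLW}.
\end{enumerate}
In particular, there are arbitrarily large cubic Ramanujan graphs of logarithmic girth and bounded twin-width.
\end{corollary}
\begin{proof}
For distinct primes $p,q\equiv1\pmod4$, the graph $X^{p,q}$ is a Cayley graph of a subgroup of $\PGL_2(\F_q)$. Its generators are the reductions, modulo a prime of $\Z[i]$ above $q$, of the matrices
\[
\begin{pmatrix}a_0+a_1i&a_2+a_3i\\-a_2+a_3i&a_0-a_1i\end{pmatrix}
\]
with $a_0^2+a_1^2+a_2^2+a_3^2=p$ and $a_0$ positive and odd. So Corollary~\ref{cor:global} applies with $\mathbb{K}=\mathbb{Q}(i)$ and $m=p$. Likewise, Morgenstern's graphs of degree $q+1$ are Cayley graphs of subgroups of $\PGL_2$, whose generators are the reductions of a fixed set of matrices over $\F_{q^2}[X]$ modulo irreducible polynomials. All but finitely many of these polynomials are coprime to $m$. The case $q=2$ gives the last statement.

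For the remaining families, take $\mathbb{K}=\mathbb{Q}$ and $m=1$. The third family is a direct instance of Corollary~\ref{cor:global}. The Margulis--Gabber--Galil graphs, in their usual non-bipartite form, are Schreier graphs on $(\Z/N\Z)^2$ of a fixed set of invertible affine maps of $\Z^2$. These maps act linearly on the vectors $(x,y,1)$. The bipartite form reduces to this one by Observation~\ref{obs:merge}. Finally, the cycle with inverse chords is a subgraph of the Schreier graph of $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ on the one-dimensional subspaces of $\F_p^2$.
\end{proof}

\section{Conclusion and further research}

We proved that graphs of bounded degree with boundedly many orbits have subpolynomial twin-width (Theorem~\ref{thm:main}), and that congruence constructions over global fields have bounded twin-width (Corollaries~\ref{cor:global} and~\ref{cor:families}). Hence polynomial twin-width cannot be found among the vertex-transitive graphs of bounded degree, and the classical arithmetic expanders do not even provide unbounded twin-width.

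All our results are upper bounds, and we do not determine how fast the largest twin-width of a cubic vertex-transitive graph grows. In particular, we do not know whether the bound of Theorem~\ref{thm:linear} can be lowered to a polylogarithmic or constant one for $\PSL_2(q)$ with arbitrary generators. Since almost all cubic graphs have polynomial twin-width, some restriction on the number of orbits is needed in Theorem~\ref{thm:main}. We expect that a much weaker one suffices.

\begin{conjecture}
Graphs of order $n$ and bounded degree whose automorphism groups have $n^{o(1)}$ orbits have twin-width at most $n^{o(1)}$.
\end{conjecture}

Our arguments for linear groups rely on the edges being given by linear or projective maps. This suggests looking for explicit graphs of polynomial twin-width among polynomial maps of higher degree. A simple family to which neither of our methods seems to apply is the following.

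\begin{conjecture}
There is an $\varepsilon>0$ such that for all large primes $p\equiv2\pmod3$, the Schreier graph of the permutations $x\mapsto x+1$ and $x\mapsto x^3$ on $\F_p$ has twin-width at least $p^{\varepsilon}$.
\end{conjecture}

\end{document}
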